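\documentclass[aps,pra,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Sharp Threshold for Detecting Dynamical Phase Transitions in Real Time from Spin Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the spin populations of an $F=1$ condensate with an unknown time-dependent interaction reveal a dynamical phase transition (DPT). We use the single-mode mean-field model at zero magnetization, with the ratio of interaction to quadratic Zeeman energy positive and at most $\Gamma$. One population record fixes the spinor phase, the interaction and the energy as long as its maxima reach $1/2-1/(8\Gamma)$. This holds in both dynamical regimes and needs no initial guess. The threshold is sharp: below it we construct identical records with and without a DPT. Above it, a recursion on noisy samples brackets the phase with an optimal error exponent. It also gives a warning with no false alarms, which approaches the earliest possible one as the errors vanish. A second record at another field removes the threshold, apart from one explicit degeneracy.
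\end{abstract}
\maketitle

\section{Introduction}
Spin mixing in an $F=1$ Bose-Einstein condensate is controlled by the spin-dependent interaction $c_2$ and the quadratic Zeeman energy $q$. The relative spinor phase $\theta$ librates in the interaction regime and winds in the Zeeman regime~\cite{Zhang}. Passage between these regimes is a dynamical phase transition (DPT), and $\cos(\theta/2)$ supplies order parameters for it~\cite{Guan,Phases}. Absorption imaging measures the fractional population $\rho_0$ of the $m_F=0$ state, so $\theta$ has to be inferred unless an additional probe is used~\cite{Liu}.

Austin-Harris \textit{et al.}\ inferred $\theta$ and $c_2$ from finite differences of $\rho_0$~\cite{Phases}. They then detected DPTs in a moving lattice, where $c_2(t)$ is not known beforehand~\cite{Source}. Their extraction of $c_2$ starts from a known state and a guess for $c_2(0)$. It is limited to the interaction regime and to $\rho_0$ away from $1/2$, so a record that crosses the separatrix is analyzed with a $c_2(t)$ fitted at another $q$. The transition is flagged at the cutoff time $t_c$, when $|\theta|$ first exceeds $\pi/2$. The evidence for convergence is empirical, and whether a record determines the phase at all was left open.

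In this work we answer that question and replace these restrictions by one condition that can be read off the record. Theorem~\ref{unique} shows that a single record determines $\theta$, $c_2$ and the energy whenever its maxima reach an explicit threshold. Theorem~\ref{noise} gives a detector for noisy samples, with guaranteed error bars and an optimal convergence exponent. Theorem~\ref{twins} shows that no single-record method can work for all interactions below the threshold, and Proposition~\ref{two} shows how a second record helps.

Several ingredients are known. Our variables are spin-nematic coordinates~\cite{Hamley}. Singular points are known to obstruct the recovery of time-dependent Hamiltonians from observables~\cite{Baer,Cao}. Equation~\eqref{closed} below also occurs in computer vision, where its multiple solutions through critical points have been studied~\cite{Casillas}. Our uniqueness proof adapts Nagumo's argument~\cite{Nagumo}, and the detector is an interval observer~\cite{Gouze}. To our knowledge, the threshold, the optimal exponent and the indistinguishable transitions are new.

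\section{Measurement Sequence}
We consider the sequences of Ref.~\cite{Source}. A condensate with zero magnetization and $0<\rho_0<1$ evolves under a known $q(t)>0$ and an unknown $c_2(t)$. The \emph{record} is the function $\rho_0(t)$. A method works \emph{in real time} if its output at hold time $t$ uses only the record up to $t$.

We call $c_2$ \emph{admissible} if it is measurable and
\begin{equation}
0<\inf_t c_2/q,\qquad c_2/q\le\Gamma .
\end{equation}
Only $\Gamma$ is assumed known. Since $c_2$ is proportional to the density, a bound on the density provides one. Quenches of $c_2$ and $q$ are allowed.

A \emph{crest} is a time $s$ at which the record has zero slope from the right and fails to be nondecreasing on every interval $[s,s+\eta]$. For an ordinary oscillating record, the crests are its maxima. The threshold is
\begin{equation}
\rho_*=\frac12-\frac1{8\Gamma}.\label{threshold}
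\end{equation}

\section{Model}
All spin states are taken to share one spatial mode, which may depend on time~\cite{Zach,Guan}. The mean-field energy per atom is then
\begin{equation}
E/h=c_2\rho_0(1-\rho_0)(1+\cos\theta)+q(1-\rho_0),
\end{equation}
with $\dot\rho_0=-(2/\hbar)\partial_\theta E$ and $\dot\theta=(2/\hbar)\partial_{\rho_0}E$. The interaction regime is $E>E_{\rm sep}=hq$, and the Zeeman regime is $E<E_{\rm sep}$. We set
\begin{gather}
\tau=2\pi\!\int q\,dt,\quad g=2c_2/q,\quad G=2\Gamma,\notag\\
\psi=-\theta/2,\quad Z=1-2\rho_0,\quad R=\sqrt{1-Z^2}.\notag
\end{gather}
With primes denoting $d/d\tau$, the equations of motion are
\begin{equation}
\psi'=1-gZ\cos^2\psi,\qquad Z'=gR^2\sin\psi\cos\psi .\label{eom}
\end{equation}
They hold almost everywhere and preserve $|Z|<1$. In terms of $Y=R\cos\psi$ and $P=R\sin\psi$ they read
\begin{equation}
Y'=-P,\quad P'=(1-gZ)Y,\quad Z'=gPY .\label{cart}
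\end{equation}
The first of these does not contain the interaction. Hence
\begin{equation}
Y'^2+Y^2=R^2=4\rho_0(1-\rho_0),\label{closed}
\end{equation}
which links the phase to the record without $c_2$ or $\dot\rho_0$. The energy is given by
\begin{equation}
4(E-E_{\rm sep})=hq\,[gY^2-2(1-Z)].\label{energy}
\end{equation}
The condition $\rho_0\ge\rho_*$ is equivalent to $GZ\le1/2$.

A \emph{slip} is a passage of $\theta$ through $\pi$ modulo $2\pi$, that is, a zero of $Y$. Slips are the events by which $\theta$ winds, and Eq.~\eqref{energy} gives $E<E_{\rm sep}$ at each of them. A slip after a period in the interaction regime therefore establishes a DPT.

By Eq.~\eqref{cart}, the record has zero slope exactly when $PY=0$. At a slip $\psi'\simeq1$, so $PY$ turns negative and $\rho_0$ rises. Therefore \emph{$\theta=0$ modulo $2\pi$ at every crest}, and we may take $\psi=0$ there.

The earliest possible warning of a slip is governed by
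\begin{align}
W&=GY^2-2(1-Z)\notag\\
&=4\rho_0\,[\Gamma(1-\rho_0)(1+\cos\theta)-1].
\end{align}

\begin{lemma}[Point of no return]\label{noreturn}
Suppose $0\le\psi<\pi/2$ at some time. If $W<0$, every admissible continuation slips within a further interval $2\pi/|W|$ of $\tau$, and has $E<E_{\rm sep}$ until then. If $W\ge0$, the continuation $g=G$ never slips.
\end{lemma}
\begin{proof}
Equation~\eqref{cart} gives $W'=-2(G-g)PY$. If $W<0$, then $g\cos^2\psi<2/(1+Z)$, so
\[
\psi'\ge\min\Big\{1,\frac{1-Z}{1+Z}\Big\}\ge\frac{|W|}{4}.
\]
Thus $\psi$ increases, $PY\ge0$, and $W$ cannot increase before $\psi=\pi/2$. Since $g\le G$, Eq.~\eqref{energy} gives $E<E_{\rm sep}$. For $g=G$ the value of $W$ is conserved, whereas a slip requires $W=-2(1-Z)<0$.
\end{proof}

While the population falls, the first time with $W<0$ is thus the earliest at which a slip can be predicted with certainty. At $|\theta|=\pi/2$ we have $W=4\rho_0[\Gamma(1-\rho_0)-1]$. If $\rho_0>1-1/\Gamma$ at that moment, the point of no return precedes $t_c$. If $\rho_0<1-1/\Gamma$, reaching $t_c$ does not guarantee a slip.

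\section{Real-time detection of DPTs}
We treat exact records first. Below, $K$ and $\kappa$ denote positive constants that may change from line to line.

\begin{theorem}[Uniqueness]\label{unique}
Let $s$ be a crest, and suppose $\rho_0\ge\rho_*$ at every crest in $[s,T)$. Among all admissible interactions and all initial phases, the record on $[s,T]$ determines $\theta$ modulo $2\pi$ on $[s,T]$. It also determines $c_2$ and $E$ almost everywhere there.
\end{theorem}
\begin{proof}
Take two solutions with the same record and mark the second by tildes. We may take $\psi(s)=\tilde\psi(s)=0$. By continuity, it suffices to show that agreement at a time, relabeled $\tau=0$, extends a little beyond it. Put $D=Y-\tilde Y$.

(i) Suppose $P(0)\ne0$. Both solutions obey $Y'=-\mathrm{sgn}\,P(0)\sqrt{R^2-Y^2}$ near $0$. This equation is locally Lipschitz in $Y$, so they agree.

(ii) Suppose $P(0)=0$ and $0$ is not a crest. Choose $\psi(0)=0$. The population is nondecreasing just after $0$, so $P,\tilde P\le0$ while $Y,\tilde Y>0$. Both solutions obey $Y'=\sqrt{R^2-Y^2}$. The right side decreases with $Y$, so $(D^2)'\le0$ and $D=0$.

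(iii) Suppose $0$ is a crest. Then $GZ(0)\le1/2$ and $Z=Z(0)+O(\tau^2)$. Equation~\eqref{eom} gives
\[
\tau/2-K\tau^3\le\psi,\tilde\psi\le K\tau .
\]
With $m=(\psi+\tilde\psi)/2$, Eq.~\eqref{closed} gives
\begin{equation}
D'=\frac{Y+\tilde Y}{P+\tilde P}\,D=D\cot m .\label{diff}
\end{equation}
Since $\cot m\le2/\tau+2K\tau$, the function $|D|\tau^{-2}e^{-K\tau^2}$ is nonincreasing. If $D(\tau_1)\neq0$ for a small $\tau_1$, then $|D|\ge\kappa\tau^2$ on $(0,\tau_1]$.

Now $|D|\le m|\psi-\tilde\psi|$, so $|\psi-\tilde\psi|\ge\kappa\tau$. Hence $m=\min\{\psi,\tilde\psi\}+|\psi-\tilde\psi|/2\ge\tau/\mu$ near $0$ for some $\mu<2$. By Eq.~\eqref{diff}, $|D|\tau^{-\mu}$ is nonincreasing near $0$. It tends to zero as $\tau\to0$, because $D=O(\tau^2)$. So $D$ vanishes near $0$, a contradiction.

In each case $P$ and $\tilde P$ have the same sign, so $\psi=\tilde\psi$. Finally, Eq.~\eqref{cart} fixes $gPY$ and $gZY$. These fix $g$ unless $Y=0$ or $P=Z=0$. Such times are isolated, since $\psi'\simeq1$ near them. Equation~\eqref{energy} then gives $E$.
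\end{proof}

The theorem applies through the separatrix and through $\rho_0=1/2$. Each crest resets the phase, so only the most recent one matters. If that crest has $\rho_0\ge1/2$, the value of $\Gamma$ is not needed.

We now turn to sampled data. Let $\rho_0$ be measured at $\tau=n\delta$, with $\delta<\pi/2$ and error at most $\sigma$. Let $\hat Z_n$ be the resulting estimate of $Z$. Because $|Z'|\le G/2$, on the cell $[n\delta,(n+1)\delta]$ we have
\begin{equation}
|Z-\hat Z_n|\le\epsilon=2\sigma+G\delta/2 .
\end{equation}
Let $R_n^-$ and $R_n^+$ be the least and greatest values of $R$ allowed by this bound. Suppose that $0\le\psi(0)\le\bar\psi<\pi/2$ is known. For a state prepared with $\theta=0$ we have $\bar\psi=0$. Define
\begin{align}
b_n&=\delta\sum_{j<n}\big[1-G\max\{\hat Z_j+\epsilon,0\}\big],\notag\\
\Phi_r(y)&=r\cos[\arccos(y/r)+\delta].\notag
\end{align}
Starting from $L_0=R_0^-\cos\bar\psi$ and $U_0=\infty$, iterate
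\begin{equation}
\begin{split}
L_{n+1}&=\max\{\Phi_{R_n^+}(L_n),\,0\},\\
U_{n+1}&=\min\{\Phi_{R_n^-}(U_n),\,R_{n+1}^+\cos b_{n+1}\}.
\end{split}\label{rec}
\end{equation}
In the minimum, the first entry is replaced by $\infty$ unless $0<U_n<R_n^-$, and the second unless $b_{n+1}>0$. An \emph{alarm} is raised when
\begin{equation}
U_n\le0\quad\text{or}\quad GU_n^2<2(1-\hat Z_n-\epsilon).\label{alarm}
\end{equation}
The recursion runs in real time and uses neither derivatives of the data nor an estimate of $c_2$.

\begin{theorem}[Certified detection]\label{noise}
(a) For every admissible interaction, $L_n\le Y(n\delta)\le U_n$ until the first slip. If the alarm is raised, a slip has occurred or is unavoidable.

(b) Fix a trajectory with a crest $s$ such that $a=G\max\{Z(s),0\}<1/2$ and $0<\psi<\pi/2$ on $(s,T]$. For fixed $B$, start the recursion at most $B\sqrt\epsilon$ after $s$, with $\bar\psi\le B\sqrt\epsilon$. For small $\epsilon$ and all samples $n\ge1$ up to $T$,
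\begin{equation}
U_n-L_n\le K\epsilon^{\alpha},\qquad \alpha=\frac{1-2a}{2-2a}.\label{rate}
\end{equation}
The alarm is raised at any such sample with $W<-K\epsilon^\alpha$.

(c) For $0<a<1/2$, no real-time method has a better worst-case exponent. There are admissible trajectories with the same initial state whose records differ by $O(\epsilon)$ up to a fixed time, at which their values of $Y$ differ by at least $\kappa\epsilon^\alpha$.
\end{theorem}
\begin{proof}
(a) Before the first slip, $|\psi|<\pi/2$. For a constant $r>Y$, the angle $\omega=\arccos(Y/r)$ obeys
\begin{equation}
\omega'=P/\sqrt{r^2-Y^2}.\label{omega}
\end{equation}
For $r=R_n^+$ this gives $\omega'\le1$ on the cell, which propagates the lower bound.

For the upper bound we show by induction that a finite $U_n$ implies $P(n\delta)>0$ and $Y(n\delta)\le U_n$. Equation~\eqref{eom} gives $\psi(n\delta)\ge b_n$, which proves both claims for the second entry in Eq.~\eqref{rec}. For the first entry take $r=R_n^-$. Then $\omega'\ge1$ while $P>0$, so $Y$ stays below $r\le R$ and $P$ cannot vanish. Hence $\omega$ gains at least $\delta$ across the cell, as required.

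If the alarm is raised before a slip, then $0<\psi<\pi/2$ and $W<0$, and Lemma~\ref{noreturn} applies.

(b) Measure time from the first sample, and put $\nu=1/(1-a)<2$. Choose a small fixed $\tau_0$, and a sample time $\tau_1\simeq B_1\sqrt\epsilon$ with $B_1$ large. Note that $\delta=O(\epsilon)$.

On each cell, interpolate either sequence by
\[
y=\max\{r\cos[\arccos(y_n/r)+\tau-n\delta],0\},
\]
where $y_n$ is $L_n$ or $U_n$, and $r$ is the radius used for it in Eq.~\eqref{rec}. Put $p=\sqrt{r^2-y^2}$ and $e=|y-Y|$. By the proof of (a), $y$ stays on its side of $Y$. The updates at sample times can only reduce $e$. Since $|r^2-R^2|\le4\epsilon$,
\begin{equation}
e'\le|p-P|\le\frac{(y+Y)e+4\epsilon}{p+P}.\label{err}
\end{equation}

On $[0,\tau_1]$, the quantities $R$, $R_n^\pm$, $Y$, $L_0$ and $U_n$ with $n\ge1$ all equal $R(s)+O(\epsilon)$. Let $\bar r$ be the largest $R_n^+$ there. For the lower interpolant, $\arccos(y/\bar r)$ starts at $O(\sqrt\epsilon)$ and grows at rate at most one. So $e\le K\epsilon$ at these samples for both sequences.

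On $[\tau_1,\tau_0]$ we have $Z\le Z(s)+K(\tau^2+\epsilon)$. Thus $\psi$, and $b_n$ at sample times, are at least $(1-a)\tau-K(\tau^3+\epsilon\tau)$. Also $U_n/R_n^-\le(1+K\epsilon)\cos b_n$. For large $B_1$ this gives $U_n<R_n^-$ and
\[
\arccos(U_n/R_n^-)\ge b_n-K\epsilon/b_n .
\]
It follows that $Y/P$, and $y/p$ for the upper interpolant, are at most $\nu/\tau+K(\tau+\epsilon/\tau^3)$. For the lower interpolant $y/p\le Y/P$. Equation~\eqref{err} becomes
\begin{equation}
e'\le\Big[\frac\nu\tau+K\Big(\tau+\frac{\epsilon}{\tau^3}\Big)\Big]e+\frac{K\epsilon}{\tau}.\label{gron}
\end{equation}
The integral of $\tau+\epsilon/\tau^3$ over $[\tau_1,\tau_0]$ is bounded independently of $\epsilon$. Gr\"onwall's inequality gives
\[
e\le K\epsilon(\tau/\tau_1)^\nu\le K\epsilon^{1-\nu/2}=K\epsilon^\alpha .
\]

From $\tau_0$ to $T$, both $P$ and $R-Y$ are bounded below. There $e'\le K(e+\epsilon)$, so $e$ remains $O(\epsilon^\alpha)$ and the condition $U_n<R_n^-$ persists. This proves Eq.~\eqref{rate}, and the claim about the alarm follows from Eq.~\eqref{alarm}.

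(c) Start both trajectories at $\psi=0$, $Z=a/G$. Let the first have $g=G$, so that $\psi=(1-a)\tau+O(\tau^3)$. Let the second have $\tilde g=G/2$ up to $\tau_1=\sqrt\epsilon$. Expanding Eq.~\eqref{cart} gives $0\le Z-\tilde Z\le K\epsilon$ on $[0,\tau_1]$. It also gives $D(\tau_1)\simeq R(0)a\epsilon/4$, where $D=Y-\tilde Y$.

On $[\tau_1,\tau_0]$ choose $\tilde g=GPY/(\tilde P\tilde Y)$, which keeps $Z-\tilde Z$ constant. Then $0\le\tilde R^2-R^2\le K\epsilon$ and
\[
D'=\tilde P-P=\frac{\tilde R^2-R^2+(Y+\tilde Y)D}{P+\tilde P}>0 .
\]
So $\psi<\tilde\psi\le\tau$. For small $\tau_0$ this gives $PY\le\tilde P\tilde Y\le KPY$, and $\tilde g$ is admissible.

The quantity $D$ obeys Eq.~\eqref{gron}, so $D\le K\epsilon(\tau/\tau_1)^\nu$. Consequently $\tilde\psi-\psi\le K(\tilde P-P)\le K\tau(\tau_1/\tau)^{2-\nu}$, and
\[
\frac{D'}{D}\ge\cot\tilde\psi\ge\frac\nu\tau-K\tau-\frac K\tau\Big(\frac{\tau_1}{\tau}\Big)^{2-\nu}.
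\]
The last two terms have bounded integrals. Hence $D(\tau_0)\ge\kappa\epsilon(\tau_0/\tau_1)^\nu\ge\kappa\epsilon^\alpha$.
\end{proof}

Away from the crest, Eq.~\eqref{rate} also bounds the error in $\theta$. If $g$ is Lipschitz, a difference quotient of $\hat Z$ over a window $\sqrt\epsilon$ gives $Z'$ to $O(\sqrt\epsilon)$. Then $g=Z'/(PY)$ and $E$ are recovered to $O(\epsilon^\alpha)$ as well. If $W$ crosses zero with nonzero slope, the alarm follows the point of no return within $O(\epsilon^\alpha)$.

Later crests above the threshold can be located from the samples if a lower bound on $g$ is also known. Near such a crest $\psi'\ge\kappa$, so $Z(\tau)-Z(s)\ge\kappa(\tau-s)^2$. The locally highest population sample therefore lies within $O(\sqrt\epsilon)$ of $s$. This is the accuracy needed to restart the recursion in part (b).

\section{Spin-spatial-coupling induced DPTs}
Spatial dynamics can give $c_2(t)$ a complicated form that is not known in advance. Below the threshold, this freedom can hide a transition completely.

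\begin{theorem}[Sharpness]\label{twins}
Prepare $\theta=0$ and $0<\rho_0(0)<\rho_*$.

(a) There are two admissible interactions that give the same record but different phases at arbitrarily early times.

(b) Suppose also that $\Gamma[1-\rho_0(0)]>1/2$, which is automatic for $\Gamma\ge3/4$. Then two admissible interactions A and B give the same record for all time, and it is periodic in $\tau$. Under A, $E>E_{\rm sep}$ and $|\theta|<\pi/2$ throughout. Under B, the phase slips once per period.
\end{theorem}
\begin{proof}
Let $z_0=Z(0)$, so that $0<z_0<1$ and $Gz_0>1/2$. Choose a constant $g_1<G$ such that $a=g_1z_0$ lies in $(1/2,1)$. Trajectory A starts with $g_A=g_1$, so $\psi_A=(1-a)\tau+O(\tau^3)$.

(a) Keep $Z$ as produced by A. A phase $\psi_B$ solves Eq.~\eqref{eom} with this $Z$ if
\begin{align}
\psi_B'&=1-g_1Z\sin\psi_A\cos\psi_A\cot\psi_B,\label{twin}\\
g_B&=g_A\sin2\psi_A/\sin2\psi_B .\label{gB}
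\end{align}
One solution of Eq.~\eqref{twin} is $\psi_A$. On the line $\psi_B=\tau/2$, its right side tends to $1-2a(1-a)>1/2$ as $\tau\to0$. Choose $\tau_1$ so small that on $(0,\tau_1]$ this slope exceeds $1/2$ and $\psi_A<\tau/2$.

Take any $\psi_B(\tau_1)$ between $\psi_A(\tau_1)$ and $\tau_1/2$, and integrate backward. The solution cannot meet $\psi_A$, by local uniqueness. It cannot meet the line, because solutions cross the line upward in forward time. Hence $\psi_A<\psi_B<\tau/2$ on $(0,\tau_1]$. So $\psi_B(0)=0$ and $\kappa\le g_B<g_1$, which proves (a).

(b) The extra hypothesis reads $G(1+z_0)>2$. Since $2/(1+z_0)<1/z_0$, we can also require $g_1(1+z_0)>2$. Then A has $E>E_{\rm sep}$. Conservation of $g_1Y_A^2-2(1-Z)$ gives
\[
P_A^2=(Z-z_0)(z_m-Z),\qquad z_m=2/g_1-z_0,
\]
with $z_0<z_m<1$ and $g_1z_m>1$. So $\psi_A$ returns to zero at a finite time $\tau_m$, where $Z=z_m$. Also $2P_A^2<2Z(1-Z)<R^2$, so $\psi_A<\pi/4$.

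Choose $\tau_2<\tau_m$ so close to $\tau_m$ that $\zeta=\psi_A(\tau_2)$ satisfies
\begin{equation}
\frac{1+4\zeta/\pi}{Z(\tau_2)\cos^2\zeta}\le G .\label{margin}
\end{equation}
This is possible because the left side tends to $1/z_m<G$. Take $\psi_B(\tau_1)$ close to $\psi_A(\tau_1)$. By continuous dependence, $\psi_A<\psi_B<\pi/4$ on $(0,\tau_2]$, and there $\kappa\le g_B<g_1$.

Put $\eta=\zeta/[\pi/2-\psi_B(\tau_2)]$, so that $\eta<4\zeta/\pi<1$. After $\tau_2$, prescribe both phases by
\[
\psi_A=\eta\Big(\frac\pi2-\psi_B\Big),\qquad
\psi_B'=\frac{\tan\psi_B-\tan\psi_A}{\tan\psi_B+\eta\tan\psi_A}.
\]
The slope $\psi_B'$ is positive, increasing and at most one. So $\psi_B$ reaches $\pi/2$ at a finite time $\tau_3$, at which $\psi_A=0$. The product $(1-\psi_j')\tan\psi_j$ is the same for $j=A,B$. We may therefore define
\[
Z'=\frac{1-Z^2}{Z}(1-\psi_j')\tan\psi_j,\qquad
g_j=\frac{1-\psi_j'}{Z\cos^2\psi_j}.
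\]
Both trajectories then solve Eq.~\eqref{eom} with one increasing function $Z<1$.

Since $1-\psi_A'=1+\eta\psi_B'$, Eq.~\eqref{margin} gives $1\le g_A\le G$. Equation~\eqref{gB} still holds. From $\psi_A\le\psi_B\le\pi/2-\psi_A$ we get $g_B\le g_A$, and concavity of the sine gives $g_B\ge\eta g_A$. Moreover,
\[
g_A(1+Z)\cos^2\psi_A\ge(1+Z)/Z>2,
\]
so A still has $E>E_{\rm sep}$.

Finally, reflect time about $\tau_3$, sending $\psi_A\to-\psi_A$ and $\psi_B\to\pi-\psi_B$ and leaving $Z$ and $g_j$ unchanged. This preserves Eq.~\eqref{eom}. At $2\tau_3$ both trajectories are back in the initial state, B having slipped once. Repeat periodically.
\end{proof}

Periods of type A and B can be joined in any order without changing the record. A DPT can thus occur after any number of periods in the interaction regime and leave no trace in $\rho_0$. The extra hypothesis in (b) is needed, since for $\Gamma[1-\rho_0(0)]<1/2$ Lemma~\ref{noreturn} makes a slip certain from the start.

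The ambiguity also occurs for smooth interactions. For $0<\lambda<1$, the functions
\begin{equation}
Y_A=\frac\lambda4(3+\cos\tau),\qquad Y_B=\lambda\cos\frac\tau2
\end{equation}
both solve Eq.~\eqref{closed} with $R^2=\lambda^2(5+3\cos\tau)/8$. With $Z=\sqrt{1-R^2}$ and $gZ=1+Y''/Y$, they solve Eq.~\eqref{cart} for
\begin{equation}
\frac{c_{2,A}}q=\frac{3}{2(3+\cos\tau)Z},\qquad\frac{c_{2,B}}q=\frac3{8Z}.
\end{equation}
For $\lambda^2=0.99$, both start in the interaction regime with $\rho_0=0.45$, $\theta=0$ and $c_2=3.75q$. Trajectory A keeps $|\theta|<0.7$ forever, while B slips at $\tau=\pi$. Even exact knowledge of the initial state and of $c_2(0)$ does not distinguish them.

Reference~\cite{Source} argues that its moving lattice produces the same $c_2(t)$ at different $q$. Under that assumption a second record resolves the ambiguity, even if neither run stays in the interaction regime.

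\begin{proposition}[Two fields]\label{two}
Let two runs with known initial states and constant positive $q_1\ne q_2$ share one $c_2(t)$, bounded above and away from zero. Suppose the records never both have zero slope at a time when $Z_1/q_1=Z_2/q_2>0$. Then they determine $c_2$ almost everywhere, and both phases.
\end{proposition}
\begin{proof}
Absorb $2\pi$ into $t$. Let $c$ and $\tilde c$ give the same two records, and the same states at a time relabeled $t=0$. Put $z_i=Z_i(0)$. Suppose $P_i(0)\ne0$ or $z_i\le0$ for some run $i$. The local argument of Theorem~\ref{unique}, applied to that run, gives $c=\tilde c$ just after $0$.

Otherwise $P_1(0)=P_2(0)=0$ and $q_1z_2\ne q_2z_1$. With $v_i=\tan\psi_i$ and $w(v)=v/(1+v^2)$, Eq.~\eqref{eom} and equality of the records give
\[
\dot v_i=q_i(1+v_i^2)-2cZ_i,\qquad c\,w(v_i)=\tilde c\,w(\tilde v_i).
\]
Let $I(t)=\int_0^t(c-\tilde c)$ and $J(t)=\max_{[0,t]}|I|$. Here $v_i$, $\tilde v_i$ and $\dot Z_i$ are $O(t)$. Integration by parts and Gr\"onwall's inequality give $v_i-\tilde v_i=-2z_iI+O(t^2J)$. The second relation becomes
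\[
\dot I\Big[q_it-2z_i\!\int_0^t\!c+O(t^3)\Big]=2\tilde c\,z_iI+O(t^2J).
\]
Multiply the $i=1$ equation by $z_2$ and the $i=2$ equation by $z_1$, and subtract:
\[
\dot I\,[(q_1z_2-q_2z_1)t+O(t^3)]=O(t^2J).
\]
Hence $|\dot I|\le KtJ$, which forces $I=0$ near $0$. Agreement therefore extends to all times.
\end{proof}

The excluded coincidence cannot occur at $t=0$ if the runs share their initial state.

The moving-lattice runs of Ref.~\cite{Source} start from $\rho_0\approx0.45$ and $\theta=0$, and the reported $c_2$ falls from about 25~Hz to 12~Hz. If we assume $c_2\le25$~Hz, Eqs.~\eqref{threshold} and \eqref{rate} give the following values for the initial crest.
\begin{center}
\begin{tabular}{c|ccccc}
$q$ (Hz)&10&15&20&35&44\\ \hline
$\rho_*$&0.45&0.425&0.40&0.325&0.28\\
$\alpha$&--&$1/4$&$1/3$&$5/12$&$17/39$
\end{tabular}
\end{center}
The 10~Hz run starts exactly at the threshold, and the others start above it. In particular, the 20~Hz run, in which the DPT was reported, determines its own phase up to its next crest without the fit from 15~Hz. Each later crest must be compared with $\rho_*$ in the same way. We have not reanalyzed the experimental data.

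\section{Discussion \& Outlook}
Whether one population record can be relied on to reveal a DPT is decided by the height of its crests. At or above $\rho_*$, the record fixes the phase, the interaction and the energy in either regime. Strictly above $\rho_*$, Eq.~\eqref{rec} turns noisy samples into a guaranteed warning, with an error exponent that vanishes at the threshold. Below $\rho_*$, further information is needed in general, such as a second field or a direct measurement of the transverse spin. In practice this favors preparing $\rho_0\ge1/2$, which lies above the threshold for every $\Gamma$. Equation~\eqref{eom} is invariant under $(g,Z)\to(-g,-Z)$, so the results on phases and slips carry over to ferromagnetic gases with $\rho_0$ replaced by $1-\rho_0$.

The theorems concern the single-mode mean-field model at zero magnetization. The noise analysis assumes bounded errors and covers the falling part of each oscillation, on which every slip is approached. Nonzero magnetization, multimode dynamics and driven-lattice models with two independent interaction strengths~\cite{Guan} remain open.

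\end{document}
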